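\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{\bf Bifurcation curves of subharmonic solutions\\
by a flow in the perturbation parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Gentile, Bartuccelli and Deane
on the bifurcation curves of subharmonic solutions, in which the
subharmonic Melnikov function is not required to depend on the initial
phase. The two periodicity conditions are written as time averages. These
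averages are first integrals of a differential equation whose independent
variable is the perturbation parameter, and the flow of that equation
carries the whole circle of unperturbed solutions to the perturbed ones.
The only tool is the fundamental theorem on analytic differential
equations. Reversing the flow shows that there are no other subharmonic
solutions nearby. The results on analytic and degenerate curves, on the
number of solutions and on damped oscillators follow by short arguments.
\end{abstract}

\section{Introduction}\label{sec:1}

When a planar system with a family of closed orbits is perturbed
periodically in time, an orbit whose period is commensurate with that of
the perturbation may give rise to periodic solutions, called subharmonic
solutions \cite{M,CH,GH}. If there are two parameters, typically the size
$\eps$ of a forcing and a damping coefficient $\g$, one asks for which
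$(\eps,\g)$ this happens. The boundary of that region consists of the
bifurcation curves.

Hale and T\'aboas \cite{HT} and Chow and Hale \cite[Chapter 11]{CH}
constructed these curves under a non-degeneracy condition on the way the
subharmonic Melnikov function depends on the initial phase. Gentile,
Bartuccelli and Deane \cite{GBD1,GBD2} removed this condition for analytic
systems. They build formal series in $\eps$ for the solution and for
$C=\g/\eps$, express the Fourier coefficients as sums over labelled trees,
and prove convergence by counting and estimating the trees. Trees are also
used for the corresponding analyticity statement in \cite{CG}.

Here we prove their theorem, including the analyticity of the solutions,
without any expansion. We apply the fundamental theorem on analytic
differential equations twice. Used in the time variable, it defines two
averages whose vanishing makes a solution subharmonic. Used in the variable
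$\eps$, it transports the zeroes of these averages away from $\eps=0$, for
all initial phases at once. The second flow can be reversed, and this gives
local uniqueness. In particular it settles, near the family under study, a
point left open in \cite[Section 6]{GBD1}: there are no further subharmonic
solutions depending non-analytically on $\eps$.

The ingredients are classical. Reducing a periodic problem to equations for
the initial data, and removing a factor $\eps$ from one of them, goes back
to Poincar\'e \cite{P} and underlies Melnikov's method \cite{GH}. Following
the zeroes of a map by a differential equation in the parameter is
Davidenko's method \cite{Da}; see \cite[Chapter 4]{KP} for its relation to
the implicit function theorem.

The closest argument we know is that of Levi and Zhou \cite{LZ}, who follow
Arnold \cite{A} and treat standard maps with a drift. They solve the
periodicity conditions for the action and the drift as functions of the
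angle, and obtain the region of existence as the range of the second
function. To do so they apply the implicit function theorem at each point
of the circle, extract a finite cover and match the local solutions. That
scheme could be adapted to the present problem, starting from
(\ref{eq:Phi}) below, although we have not seen this done in print. Our
proof shares its first step and dispenses with both the implicit function
theorem and the matching: the theorem which is needed anyway to define the
return map does the remaining work.

\section{Main results}\label{sec:2}

We study the system
\begin{equation}\label{eq:sys}
\begin{cases}
\dot\al=\om(A)+\eps F(\al,A,C,t),\\
\dot A=\eps G(\al,A,C,t),
\end{cases}
\end{equation}
where $\al$ is an angle, which we lift to $\RRR$, the variable $A$ ranges
over an open subset of $\RRR$, and $\eps,C$ are real parameters. The
functions $\om,F,G$ are real analytic, and $F,G$ have period $2\pi$ in
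$\al$ and in $t$.

Fix $A_0$ with $\om_0:=\om(A_0)=p/q$, where $p\neq0$ and $q>0$ are coprime
integers, and put $T=2\pi q$. A \emph{subharmonic solution of order} $q/p$
is a solution such that
\[
\al(t+T)=\al(t)+2\pi p,\qquad A(t+T)=A(t).
\]
We identify solutions whose angles differ by a multiple of $2\pi$. Since
$p\ne0$, every subharmonic solution has $\al(t_0)=0$ at some time $t_0$,
which we call an \emph{initial phase}. The \emph{subharmonic Melnikov
function} is
\[
M(t_0,C)=\frac1T\int_0^T\dd t\;G(\om_0t,A_0,C,t+t_0).
\]
The assumptions are those of \cite[Section 2]{GBD1}.

\begin{hypothesis}\label{hyp:1}
$\om'(A_0)\neq0$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
There is an analytic $2\pi$-periodic function $C_0$ such that
$M(t_0,C_0(t_0))=0$ and $\partial_CM(t_0,C_0(t_0))\neq0$ for every $t_0$.
\end{hypothesis}

In the following statement, part (ii) is Theorem 1 of \cite{GBD1}, with the
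curves specified as in its proof. Part (i) is the analyticity result
obtained there from the tree expansion. Part (iii) is an addition.

\begin{theorem}\label{thm:1}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}. There are $\eps_0,\de>0$ and
a function $\CC(\eps,t_0)$, analytic on $(-\eps_0,\eps_0)\times\RRR$ and
$2\pi$-periodic in $t_0$, with $\CC(0,t_0)=C_0(t_0)$, such that the
following holds.
\begin{itemize}
\item[(i)] For $C=\CC(\eps,t_0)$ the system (\ref{eq:sys}) has a
subharmonic solution of order $q/p$ with $\al(t_0)=0$. It is analytic in
$(t,\eps,t_0)$ and equals $(\om_0(t-t_0),A_0)$ at $\eps=0$.
\item[(ii)] The functions
\begin{equation}\label{eq:curves}
\g_1(\eps)=\eps\max_{t_0}\CC(\eps,t_0),\qquad
\g_2(\eps)=\eps\min_{t_0}\CC(\eps,t_0)
\end{equation}
are continuous and vanish at $0$, with $\g_1\ge\g_2$ for $\eps\ge0$ and
$\g_1\le\g_2$ for $\eps\le0$. There is a subharmonic solution of order
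$q/p$ if $0<\eps<\eps_0$ and $\g_2(\eps)\le\eps C\le\g_1(\eps)$, and also
if $-\eps_0<\eps<0$ and $\g_1(\eps)\le\eps C\le\g_2(\eps)$.
\item[(iii)] Let $0<|\eps|<\eps_0$. If a subharmonic solution of order
$q/p$ satisfies $\al(t_0)=0$, $|A(t_0)-A_0|<\de$ and $|C-C_0(t_0)|<\de$ for
some $t_0$, then $C=\CC(\eps,t_0)$ and the solution is the one in (i).
\end{itemize}
\end{theorem}

The graphs of $\g_1$ and $\g_2$ are the \emph{bifurcation curves}. To
discuss their regularity, write $\CC(\eps,t_0)=\sum_{j\ge0}\eps^jC_j(t_0)$.

\begin{hypothesis}\label{hyp:3}
For some $k\ge0$ the functions $C_j$ with $j<k$ are constant, and $C_k$ has
an absolute maximum point $t_M$ and an absolute minimum point $t_m$ with
$C_k''(t_M)\,C_k''(t_m)\neq0$.
\end{hypothesis}

The next result contains Theorem 2 of \cite{GBD1}, which is the case $k=0$,
and Theorem 3 of \cite{GBD1}, which is the case $k\ge1$.

\begin{theorem}\label{thm:2}
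Assume Hypotheses \ref{hyp:1}, \ref{hyp:2} and \ref{hyp:3}. For $\eps_0$
small enough there are functions $\widetilde\g_1,\widetilde\g_2$, analytic
for $|\eps|<\eps_0$, vanishing at $0$ and distinct for $\eps\neq0$, with
\begin{equation}\label{eq:width}
\widetilde\g_1(\eps)-\widetilde\g_2(\eps)=b\,\eps^{k+1}+O(\eps^{k+2}),
\qquad b=C_k(t_M)-C_k(t_m)>0,
\end{equation}
such that a subharmonic solution of order $q/p$ exists whenever
$0<|\eps|<\eps_0$ and $\eps C$ lies in the closed interval with ends
$\widetilde\g_1(\eps)$ and $\widetilde\g_2(\eps)$. The tangents of the two
graphs at the origin are distinct if $k=0$ and coincide if $k\ge1$.

If moreover the absolute maximum and minimum points of $C_k$ are unique
modulo $2\pi/p$, then $(\g_1,\g_2)$ equals
$(\widetilde\g_1,\widetilde\g_2)$ for $\eps^k>0$ and
$(\widetilde\g_2,\widetilde\g_1)$ for $\eps^k<0$.
\end{theorem}

We prove Theorem \ref{thm:1} in Section \ref{sec:3}. In Section \ref{sec:4}
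we deduce Theorem \ref{thm:2} and count the solutions (Theorem
\ref{thm:3}). Section \ref{sec:5} deals with damped and forced oscillators
(Theorem \ref{thm:4}), and Section \ref{sec:6} compares the construction
with that of \cite{GBD1}.

\section{Existence and uniqueness of the subharmonic solutions}
\label{sec:3}

Besides elementary calculus we use only the following standard result
\cite[Chapter X]{Di}.

\medskip\noindent
\textbf{(ODE)} \emph{If $f$ is real analytic on an open subset of
$\RRR^n\times\RRR\times\RRR^m$, the problem $\dd x/\dd t=f(x,t,\lambda)$,
$x(s)=\xi$, has a unique maximal solution. The set of $(t,s,\xi,\lambda)$
at which this solution is defined is open, and the solution is analytic on
that set.}

\medskip\noindent
\emph{Step 1: the flow in $t$.}
Write $z=(a,C)$, and let $(\al(t),A(t))$ solve (\ref{eq:sys}) with
$\al(t_0)=0$, $A(t_0)=a$. Define $\Phi=(\Phi_1,\Phi_2)$ by averaging along
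this solution:
\begin{equation}\label{eq:Phi}
\Phi(z,t_0,\eps)=\frac1T\int_{t_0}^{t_0+T}\dd t\;
\big(\,\om(A)-\om_0+\eps F\,,\;G\,\big).
\end{equation}
By (ODE), $\Phi$ is analytic on an open set containing all points with
$\eps=0$, and it is $2\pi$-periodic in $t_0$. Integrating (\ref{eq:sys})
gives
\[
\al(t_0+T)-2\pi p=T\Phi_1,\qquad A(t_0+T)-a=\eps T\Phi_2 .
\]
As the system is periodic in $\al$ and $t$, the solution is subharmonic of
order $q/p$ if $\Phi=0$. For $\eps\neq0$ the converse holds as well.

At $\eps=0$ the solution is $(\om(a)(t-t_0),a)$, so that
\begin{equation}\label{eq:zero}
\Phi_1(a,C,t_0,0)=\om(a)-\om_0,\qquad \Phi_2(A_0,C,t_0,0)=M(t_0,C).
\end{equation}
Put $z_0(t_0)=(A_0,C_0(t_0))$. At the point $(z_0(t_0),t_0,0)$ we have
$\Phi=0$, and the matrix $\partial_z\Phi$ is triangular with diagonal
entries $\om'(A_0)$ and $\partial_CM(t_0,C_0(t_0))$. It is therefore
invertible, by Hypotheses \ref{hyp:1} and \ref{hyp:2}.

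\medskip\noindent
\emph{Step 2: the flow in $\eps$.}
On the open set where $\partial_z\Phi$ is invertible, consider the analytic
differential equation
\begin{equation}\label{eq:flow}
\frac{\dd z}{\dd\eps}=-(\partial_z\Phi)^{-1}\,\partial_\eps\Phi ,
\end{equation}
with $t_0$ as a parameter. By the chain rule, $\Phi$ is constant along its
solutions. Let $z(\eps,t_0)$ be the solution with $z(0,t_0)=z_0(t_0)$. By
(ODE) it is analytic and $2\pi$-periodic in $t_0$, and its domain is open.
The domain contains the compact segment $\{0\}\times[0,2\pi]$, hence a
strip $|\eps|<\eps_0$. On this strip $\Phi(z(\eps,t_0),t_0,\eps)=0$. Taking
for $\CC$ the second component of $z(\eps,t_0)$, we obtain (i).

For each $\eps$ the continuous periodic function $\CC(\eps,\cdot)$ takes
every value between its minimum and its maximum. These two values are
continuous in $\eps$, because $\CC$ is uniformly continuous on compact
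sets. Multiplying them by $\eps$ gives (ii).

\medskip\noindent
\emph{Step 3: reversing the flow.}
Choose $\eta>0$ such that $\om'(a)\neq0$ for $|a-A_0|<\eta$ and
$\partial_CM(t_0,C)\neq0$ for $|C-C_0(t_0)|<\eta$ and all $t_0$. We use the
maximum norm for $z$. By (\ref{eq:zero}) and Rolle's theorem, applied first
in $a$ and then in $C$, the only zero of $\Phi(\cdot,t_0,0)$ within
distance $\eta$ of $z_0(t_0)$ is $z_0(t_0)$ itself.

By (ODE) and the compactness of $[0,2\pi]$, there is $\de>0$ with the
following property: if $|z-z_0(t_0)|<\de$ and $|\eps|<\de$, the solution of
(\ref{eq:flow}) through $(\eps,z)$ extends to $\eps=0$, and its value $z_*$
there satisfies $|z_*-z_0(t_0)|<\eta$. Reduce $\eps_0$ so that
$\eps_0\le\de$. Under the assumptions of (iii), Step 1 shows that $\Phi$
vanishes at $z=(A(t_0),C)$. Then it vanishes at $z_*$ too, so
$z_*=z_0(t_0)$ and $z=z(\eps,t_0)$. This proves (iii), and Theorem
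\ref{thm:1}. \qed

\section{Analyticity of the curves and number of solutions}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The first part is argued as in \cite{GBD1}. Write
\[
\CC(\eps,t_0)=\sum_{j<k}\eps^jC_j+\eps^kc(\eps,t_0),
\]
so that $c$ is analytic and $c(0,\cdot)=C_k$. By the scalar implicit
function theorem, for small $\eps$ the function $c(\eps,\cdot)$ has exactly
one critical point $\tau_M(\eps)$ in a fixed neighbourhood of $t_M$, and
exactly one, $\tau_m(\eps)$, in a fixed neighbourhood of $t_m$. Both are
analytic in $\eps$. Set
\[
\widetilde\g_1(\eps)=\eps\,\CC(\eps,\tau_M(\eps)),\qquad
\widetilde\g_2(\eps)=\eps\,\CC(\eps,\tau_m(\eps)).
\]
Then (\ref{eq:width}) holds, with $b>0$ because $C_k$ is not constant. Both
values lie between $\g_1(\eps)$ and $\g_2(\eps)$, so Theorem
\ref{thm:1}(ii) provides the solutions.

Now assume the uniqueness condition, and let $t_*$ be an absolute maximum
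point of $c(\eps,\cdot)$, with $\eps\ne0$. As $\eps\to0$, its distance from
$t_M+(2\pi/p)\ZZZ$ tends to zero. For $0\le n<|p|$, the solution with
initial phase $t_*$ reaches $\al=2\pi n$ at a time
$t_*+2\pi nq/p+O(\eps)$. Since $p$ and $q$ are coprime, one of these times,
say $t_{**}$, is close to $t_M$ modulo $2\pi$.

Both $\CC(\eps,t_*)$ and $C_0(t_{**})$ are close to $\max C_0$ (recall that
$C_0$ is constant if $k\ge1$), and $A(t_{**})$ is close to $A_0$. Theorem
\ref{thm:1}(iii) then gives $\CC(\eps,t_{**})=\CC(\eps,t_*)$. Hence
$t_{**}$ is also a maximum point of $c(\eps,\cdot)$, and it must be
$\tau_M(\eps)$ modulo $2\pi$. In the same way $\tau_m(\eps)$ is an absolute
minimum point. The factor $\eps^k$ preserves or exchanges maxima and minima
according to its sign, which proves the last assertion.
\end{proof}

The uniqueness condition cannot be omitted from that assertion. The system
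\[
\dot\al=A-\eps\cos(\al-t),\qquad
\dot A=\eps\big(A-1-C+\cos2(\al-t)\big),
\]
with $A_0=p=q=1$, has the solutions $\al=t-t_0$, $A=1+\eps\cos t_0$ for
$C=\cos2t_0+\eps\cos t_0$. By Theorem \ref{thm:1}(iii) this expression is
$\CC(\eps,t_0)$. Hypothesis \ref{hyp:3} holds with $k=0$, and yet
$\g_1(\eps)=\eps+\eps|\eps|$.

We also recover Theorem 4 of \cite{GBD1}.

\begin{theorem}\label{thm:3}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}, with $p=1$, and let
$\eps\neq0$ be small. There are at least $2q$ subharmonic solutions of
order $q$ if $\eps C$ lies strictly between $\g_1(\eps)$ and $\g_2(\eps)$,
and at least $q$ if $\eps C$ equals one of these values.
\end{theorem}

\begin{proof}
The equation $\CC(\eps,t_0)=C$ has at least two roots modulo $2\pi$ in the
first case, and at least one in the second. This gives $2q$, respectively
$q$, roots in $[0,T)$. For small $\eps$ the corresponding solutions have
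$\dot\al>0$, so each of them meets $\al\in2\pi\ZZZ$ only once in $[0,T)$,
at $t=t_0$. Distinct roots therefore give distinct solutions.
\end{proof}

\section{Application to damped and forced oscillators}\label{sec:5}

Consider the equation
\begin{equation}\label{eq:osc}
\ddot x+g(x)+\g\dot x=\eps f(x,t),\qquad \g=\eps C,
\end{equation}
where $x\in\RRR$, the functions $g,f$ are analytic, and $f$ has period
$2\pi$ in $t$. Suppose that for $\eps=0$ there is an annulus of closed
orbits. In action-angle variables on that annulus, (\ref{eq:osc}) takes the
form (\ref{eq:sys}). Let $x_0(t)$ be the unperturbed solution
$(\al,A)=(\om_0t,A_0)$, and let $\langle\cdot\rangle$ denote the mean over
a period $T$. The following result contains Theorems 5 and 6 of
\cite{GBD1}.

\begin{theorem}\label{thm:4}
For equation (\ref{eq:osc}), Hypothesis \ref{hyp:1} alone implies the
conclusions of Theorem \ref{thm:1}. For small $\eps\neq0$, either
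$\g_1(\eps)$ and $\g_2(\eps)$ have opposite signs or both vanish. Moreover,
if $\de$ and $\eps_0$ are small enough, the condition $|C-C_0(t_0)|<\de$ in
(iii) may be replaced by $|\g|<\de$.
\end{theorem}

\begin{proof}
Let $V'=g$. The energy $E=\dot x^2/2+V(x)$ is a function of $A$ with
$\dd E/\dd A=\om(A)$, and $\dot E=\eps\dot x(f-C\dot x)$. Thus
$G=\dot x(f-C\dot x)/\om(A)$ and
\[
\om_0M(t_0,C)=\langle\dot x_0f(x_0,\cdot+t_0)\rangle
-C\langle\dot x_0^2\rangle .
\]
Hypothesis \ref{hyp:2} follows, with
$C_0(t_0)=\langle\dot x_0f(x_0,\cdot+t_0)\rangle/\langle\dot x_0^2\rangle$.

For the signs we use the classical device of restricting the action to the
family of solutions. Let $x(t;t_0)$ be the solution given by Theorem
\ref{thm:1}(i), let $U$ be a primitive of $f$ in $x$ which is periodic in
$t$, and put
\[
S(t_0)=\big\langle\tfrac12\dot x^2-V(x)+\eps U(x,t)\big\rangle .
\]
Since $x(t;t_0+2\pi)=x(t-2\pi;t_0)$, the function $S$ is $2\pi$-periodic.
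An integration by parts and (\ref{eq:osc}) give
\[
S'(t_0)=\big\langle(-\ddot x-g+\eps f)\,\partial_{t_0}x\big\rangle
=-\eps\,\CC(\eps,t_0)\,w(\eps,t_0),\qquad
w:=-\langle\dot x\,\partial_{t_0}x\rangle .
\]
At $\eps=0$ we have $x=x_0(t-t_0)$, so $w=\langle\dot x_0^2\rangle>0$.
Hence $w>0$ for small $\eps$. Integrating $S'$ over a period yields
\begin{equation}\label{eq:mean}
\int_0^{2\pi}\dd t_0\;\CC(\eps,t_0)\,w(\eps,t_0)=0 ,
\end{equation}
so $\CC(\eps,\cdot)$ either changes sign or vanishes identically.

Finally, for $\eps\ne0$ every $T$-periodic solution satisfies
$C\langle\dot x^2\rangle=\langle\dot xf\rangle$, because
$\langle\dot E\rangle=0$. If $\al(t_0)=0$ and $\eps$, $\g$, $A(t_0)-A_0$
are small, then $(x,\dot x)$ is close to $(x_0,\dot x_0)(t-t_0)$ over a
whole period, uniformly in $t_0$. Hence $C$ is close to $C_0(t_0)$, and
(iii) applies.
\end{proof}

Since $w(0,\cdot)$ is a positive constant, the lowest order of
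(\ref{eq:mean}) says that the first coefficient $C_k$ which is not
identically zero has zero mean. In \cite[Lemma 4]{GBD1} this is obtained
from cancellations between trees.

\section{Concluding remarks}\label{sec:6}

In \cite[Section 4]{GBD1} the initial phase is defined by a different
convention: it is the number $t_0'$ for which $\al(t)-\om_0(t-t_0')$ has
zero mean. For the solutions of Theorem \ref{thm:1}(i) this gives
\[
t_0'=t_0-\om_0^{-1}\big\langle\al(t)-\om_0(t-t_0)\big\rangle=t_0+O(\eps).
\]
For small $\eps$ this is an analytic change of variable on the circle,
equal to the identity at $\eps=0$. It alters neither the range of
$\CC(\eps,\cdot)$ nor the first non-constant coefficient $C_k$. By Theorem
\ref{thm:1}(iii) there is only one family of solutions continuing the
unperturbed one. Hence the curves (\ref{eq:curves}) are those defined in
\cite[(4.1)]{GBD1}, and Hypothesis \ref{hyp:3} has the same meaning in both
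conventions.

Section \ref{sec:3} applies without change when $F$ and $G$ also depend
analytically on $\eps$, provided they are evaluated at $\eps=0$ in the
definition of $M$. The Taylor coefficients of $\CC$ can be computed by
differentiating (\ref{eq:flow}) repeatedly at $\eps=0$. The tree method
gives in addition a closed combinatorial formula for each coefficient,
which none of the theorems above requires.

\end{document}
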